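\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of the critical edge limit for deformed GinUEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang found the limiting correlation functions of the complex Ginibre ensemble with a normal additive deformation at a critical point of the spectral edge. We give a short, self-contained proof of their theorem. It covers all correlation orders, the critical time window and eigenvalues of the deformation at the critical point, with the same error $O(N^{-1/4})$. We keep the triangular part of the Schur form as a variable, so that the Schur vectors have a Gaussian weight and can be integrated out exactly. The exponent of the limit then comes from a single second-order expansion of a logarithm, and it appears in a more compact form.
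\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The object of this paper is the random matrix
\begin{equation}\label{model}
X=X_0+\sqrt{\frac{\tau}{N}}\,G,
\end{equation}
where $X_0$ is a deterministic $N\times N$ matrix, $\tau>0$, and the entries of $G$ are independent standard complex Gaussians.

\begin{definition}
The law of \eqref{model} is called the deformed complex Ginibre ensemble $\mathrm{GinUE}_N(X_0)$. If $p_N$ is the symmetric joint density of its eigenvalues, its $n$-point correlation function is
\[
R_N^{(n)}(X_0;z_1,\dots,z_n)=\frac{N!}{(N-n)!}\int p_N(z_1,\dots,z_N)\dd z_{n+1}\cdots\dd z_N .
\]
\end{definition}

For $X_0=0$ these functions were computed by Ginibre \cite{Gi}. For general $X_0$, Erd\H{o}s and Ji \cite{EJ} showed under a regularity assumption that the limiting density either jumps or vanishes quadratically at a boundary point of its support. Ginibre statistics persist in the bulk \cite{Zh} and at a jump \cite{CCEJ,LZ3}. The boundary points of the second kind are called critical. Their scale $N^{-1/4}$ was seen by Burda, Grela, Nowak, Tarnowski and Warcho\l{} \cite{BGN} in an average of characteristic polynomials, and the limits of all correlation functions were found by Liu and Zhang \cite{LZ}. Cipolloni, Erd\H{o}s and Ji \cite{CEJ} proved that these limits are universal, by a comparison which takes the theorem of \cite{LZ} as its input. For $n=1$ there are also exact finite-$N$ formulas of Hikami and Pnini \cite{HP} and of Fyodorov \cite{Fy}.

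The only proof of the Liu--Zhang theorem that we know is the original one. It applies Laplace's method to an integral from \cite{LZ1} with one triangular matrix for each macroscopic eigenvalue of $X_0$, subject to a matrix inequality. This takes two maximum lemmas and a seven-step expansion, with repeated changes of variables on three different scales. Our aim is a proof which needs none of these.

\subsection{Main results}

We work under the assumptions of \cite{LZ}. Let
\begin{equation}\label{X0}
X_0=\diag\big(a_1\I_{r_1},\dots,a_t\I_{r_t},z_0\I_{r_0},A_{t+1}\big),\qquad r_\alpha=c_\alpha N+O(1)\quad(1\le\alpha\le t).
\end{equation}
The integers $t$ and $r_0\geq0$, the weights $c_\alpha>0$, the distinct complex numbers $z_0,a_1,\dots,a_t$ and the normal matrix $A_{t+1}$ do not depend on $N$, and $z_0$ is not an eigenvalue of $A_{t+1}$. With $\nu=\sum_\alpha c_\alpha\delta_{a_\alpha}$ put
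\begin{equation}\label{parameters}
\begin{gathered}
P_{00}=\int\frac{\dd\nu(a)}{|a-z_0|^2},\qquad P_0=\int\frac{a-z_0}{|a-z_0|^4}\dd\nu(a),\\
P_1=\int\frac{\dd\nu(a)}{|a-z_0|^4},\qquad \chi=\frac1{P_1}\int\frac{(a-z_0)^2}{|a-z_0|^6}\dd\nu(a).
\end{gathered}
\end{equation}

The limit is an integral over three complex matrices: a strictly upper triangular $n\times n$ matrix $T$, an $n\times n$ matrix $Y$ and an $n\times r_0$ matrix $W$. Write
\[
Z=\diag(\hat z_1,\dots,\hat z_n),\qquad \Delta(Z)=\prod_{i<j}(\hat z_i-\hat z_j),\qquad S=Z+T .
\]
For $\hat\tau\in\mathbb R$ and $n\times n$ matrices $\Gamma,\Gamma'$ define
\begin{align}
q(S)&=\bar\chi S^2+S^*S+\chi S^{*2},\\
\phi(S;\Gamma,\Gamma')&=\Tr\big[(\hat\tau\Gamma+\bar\chi S^2\Gamma+S\Gamma S^*+\chi\Gamma S^{*2})\Gamma'\big]-\tfrac12\Tr(\Gamma\Gamma')^2 .\label{phi}
\end{align}
Set also
\begin{equation}\label{EK}
E=\begin{bmatrix}Z&-Y^*\\Y&Z^*\end{bmatrix},\qquad
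\mathcal K=\begin{bmatrix}K&Y^*\otimes\I_n\\-Y\otimes\I_n&K^*\end{bmatrix},\qquad
K=-\bar\chi Z\otimes\I_n-\I_n\otimes(\bar\chi S+S^*),
\end{equation}
and, for any $2n^2\times2n^2$ matrix $\mathcal B$,
\begin{equation}\label{Pi}
\Pi(\mathcal B)=\det\begin{bmatrix}E\otimes\I_{r_0}&-\I_{2n}\otimes W^*\\ \I_{2n}\otimes W&\mathcal B\end{bmatrix}.
\end{equation}
If $r_0=0$, there is no variable $W$ and $\Pi(\mathcal B)=\det\mathcal B$. Finally, with $\gamma_n=(2\pi)^{n/2}\pi^{n(n-1)/2}$, let
\begin{equation}\label{rho}
\rho_n(Z)=\frac{|\Delta(Z)|^2}{\gamma_n\pi^{n(n+1+r_0)}}\int\Pi(\mathcal K)\,
e^{\phi(Z;Y^*,Y)-\frac12\Tr(\hat\tau+q(S)+WW^*)^2-\Tr SS^*WW^*}\dd W\dd T\dd Y .
\end{equation}

\begin{theorem}[Liu and Zhang {\cite[Theorem 1.2]{LZ}}]\label{main}
Let $X_0$ satisfy \eqref{X0}, with $P_{00}=1$ and $P_0=0$. Fix $n\ge1$ and $\hat\tau\in\mathbb R$, and take $\tau=1+N^{-1/2}\sqrt{P_1}\,\hat\tau$. Then
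\begin{equation}\label{limit}
(NP_1)^{-\frac n2}R_N^{(n)}\Big(X_0;z_0+(NP_1)^{-\frac14}\hat z_1,\dots,z_0+(NP_1)^{-\frac14}\hat z_n\Big)=\rho_n(Z)+O\big(N^{-\frac14}\big)
\end{equation}
as $N\to\infty$, uniformly for $\hat z_1,\dots,\hat z_n$ in compact subsets of $\mathbb C$.
\end{theorem}

In \cite{LZ} the limit is written in a longer form. Proposition \ref{same} recalls that form, with one misprint corrected, and shows that its integrand is identical to that of \eqref{rho}.

\begin{example}
For $n=1$ and $r_0=0$, the substitution $s=|Y|^2$ gives
\[
\rho_1(z)=\frac1{\pi\sqrt{2\pi}}\int_0^\infty\big(s+|\bar z+2\bar\chi z|^2\big)\,e^{-\frac12(s-\hat\tau-q(z))^2}\dd s .
\]
\end{example}

\begin{remark}
The block structure \eqref{X0} enters the proof only through \eqref{sizes} and \eqref{moments} below. Hence $X_0$ may be any $N$-dependent normal matrix which has $z_0$ as an eigenvalue of fixed multiplicity $r_0\ge0$, and whose other eigenvalues $x_k$ satisfy $c\le|x_k-z_0|\le C$. If \eqref{parameters} is computed with $\nu=N^{-1}\sum_k\delta_{x_k}$, then \eqref{limit} holds as soon as $P_{00}=1+O(N^{-3/4})$ and $P_0=O(N^{-1/2})$. An extension to $N$-dependent deformations was anticipated in \cite[Section 2]{CEJ}.
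\end{remark}

\subsection{Proof sketch and article structure}

After rescaling, $X$ becomes a Gaussian matrix with a diagonal mean $A$ and entries of variance $1/\lambda$. A choice of $n$ eigenvalues gives an $N\times n$ matrix $U$ of orthonormal Schur vectors and an upper triangular matrix $S=Z+T$, with weight $e^{-\lambda\|AU-US\|^2}$. Integrating out $T$ would produce an exponent quartic in $U$, as in \cite{LZ}. We keep $T$ instead. Once the constraint $U^*U=\I_n$ is written as a Fourier integral, the rows of $U$ are independent Gaussians. Since $S$ is triangular, the large factors from their integrals cancel exactly against those from the remaining $N-n$ eigenvalues. What is left is the ratio of two values of one explicit product $D_N$, and every integration variable is already on its limiting scale.

The tools for the exact formula are known. Partial Schur decomposition goes back to Edelman, Kostlan and Shub \cite{EKS}. The duality for characteristic polynomials is that of Grela \cite{Gr} and Liu and Zhang \cite{LZ1}, and it is used in \cite{LZ} too. The closest method is the proof of bulk universality by Maltsev and Osman \cite{MO}. They combine these two tools with an exponentially tilted Fourier formula on the Stiefel manifold \cite[Lemma 3.4]{MO}, which they apply to one Schur vector at a time. For real matrices Osman \cite{Os} applies it to pairs of vectors, and he also uses the lower bound on $|\det(\Sigma+\ii H)|$ that appears in Lemma \ref{tails}. Our contribution is to treat all $n$ vectors at once, at fixed $T$, and to show that the critical limit then becomes elementary.

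In {\bf Section \ref{sec2}} we prove the exact formula and two tail bounds. In {\bf Section \ref{sec3}} we expand the integrand and prove Theorem \ref{main}. {\bf Appendix \ref{app}} contains the comparison with \cite{LZ}.

\section{Concentration reduction}\label{sec2}

\subsection{Notation and matrix variables}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm, $A\otimes B=[a_{ij}B]$ for the tensor product, and identify scalars with multiples of the identity. Matrix integrals are taken with respect to Lebesgue measure on the real and imaginary parts of the independent entries. The variable $H$ runs over $n\times n$ Hermitian matrices. Thus $\int e^{-\Tr H^2/2}\dd H=\gamma_n$, and the constant in Fourier inversion for the pairing $\Tr H\Sigma$ is $\gamma_n^{-2}$.

Throughout, $N$ is large and $Z$ stays in a compact set. The positive constants $c,C$ may depend on this set and on the fixed data of Theorem \ref{main}, but not on $N$, the summation index $k$ or the integration variables. Put
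\[
\eps=(NP_1)^{-1/4},\qquad \Lambda=1+\|T\|+\|Y\|+\|H\|+\|W\| .
\]
The symbol $O_*(\eps^j)$ denotes a quantity of norm at most $C\eps^j\Lambda^C$.

We use two classical Jacobians, see \cite[Sections 15.1 and 3.2]{Fo}; their constants can be checked by integrating a Gaussian. In the Schur decomposition $X=\Omega(\zeta+T_N)\Omega^*$ of an $N\times N$ matrix, with $\zeta$ diagonal, $T_N$ strictly upper triangular and the eigenvalues in uniformly random order,
\begin{equation}\label{schur}
\mathrm dX=s_N|\Delta(\zeta)|^2\dd\zeta\dd T_N\dd\Omega,\qquad s_N=\frac{\pi^{N(N-1)/2}}{\prod_{j=1}^Nj!}.
\end{equation}
Here $\mathrm d\Omega$ is the Haar probability measure on the unitary group. In the polar decomposition $V=U\Sigma^{1/2}$ of an $N\times n$ matrix, with $\Sigma=V^*V$,
\begin{equation}\label{polar}
\mathrm dV=\omega\,(\det\Sigma)^{N-n}\dd\Sigma\dd U,\qquad \omega=\frac{\pi^{Nn-n(n-1)/2}}{\prod_{j=1}^n(N-j)!},
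\end{equation}
where $\mathrm dU$ is the law of the first $n$ columns of $\Omega$.

\subsection{Translation and scaling reduction}

The left side of \eqref{limit} is the $n$-point function of $(X-z_0)/\eps$ at $\hat z_1,\dots,\hat z_n$. Denote it by $\widehat R_N(Z)$. By unitary invariance we may replace this matrix by
\[
A+\lambda^{-1/2}G,\qquad A=\diag(b_1,\dots,b_m,0,\dots,0),\qquad m=N-r_0,\qquad\lambda=N\eps^2/\tau,
\]
where the $b_k$ are the nonzero eigenvalues of $(X_0-z_0)/\eps$. Sums and products over $k$ always run from $1$ to $m$. We have
\begin{equation}\label{sizes}
c\le m\eps^4\le C,\qquad c\le\eps|b_k|\le C .
\end{equation}
Since $\tau=1+P_1\eps^2\hat\tau$, we have $\lambda=N\eps^2-\hat\tau+O(\eps^2)$, and the assumptions of the theorem give
\begin{equation}\label{moments}
\begin{aligned}
\sum_k\frac1{|b_k|^2}&=\lambda+\hat\tau+O(\eps),&\qquad\sum_k\frac{b_k}{|b_k|^4}&=O(\eps),\\
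\sum_k\frac1{|b_k|^4}&=1+O(\eps),&\sum_k\frac{b_k^2}{|b_k|^6}&=\chi+O(\eps).
\end{aligned}
\end{equation}

\subsection{Integral representation}

Put $L_k=(b_k-S)^{-1}$ and define
\begin{equation}\label{DN}
D_N(S;\Gamma,\Gamma')=e^{-\lambda\Tr\Gamma\Gamma'}\prod_k\det\big(1+L_k\Gamma L_k^*\Gamma'\big).
\end{equation}
The notation $D_N(Z;\Gamma,\Gamma')$ refers to the case $T=0$. Let
\[
\beta_k=\begin{bmatrix}b_k\I_n&0\\0&\bar b_k\I_n\end{bmatrix},\qquad
C_k=\big((b_k-S)(b_k-S)^*+1+\ii H\big)^{-1}.
\]
When $Z=0$ one has $(E-\beta_k)^*(E-\beta_k)=|b_k|^2+\diag(Y^*Y,YY^*)$. As $Z$ is bounded, it follows that $E-\beta_k$ is invertible for every $Y$, with
\begin{equation}\label{Einv}
\|(E-\beta_k)^{-1}\|\le C\eps .
\end{equation}

For row vectors $v_1,\dots,v_m\in\mathbb C^n$, let $\langle\cdot\rangle$ be the integral against the complex measure
\[
\prod_k\frac{e^{-v_kC_k^{-1}v_k^*}}{\pi^n\det C_k}\dd v_k .
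\]
The Hermitian part of $C_k^{-1}$ is at least $1$. So this measure has total mass one, and Wick's formula holds with $\langle v_k^*v_l\rangle=\delta_{kl}C_k$. From now on
\begin{equation}\label{B}
\mathcal B=\sum_k(E-\beta_k)^{-1}\otimes v_k^*v_k .
\end{equation}

\begin{proposition}\label{exact}
For all large $N$,
\begin{equation}\label{exactformula}
\widehat R_N(Z)=\frac{|\Delta(Z)|^2}{\gamma_n^2\pi^{n(n+1+r_0)}}\int\frac{D_N(Z;Y^*,Y)}{D_N(S;1+\ii H,1)}\,
e^{-\Tr(SS^*+1+\ii H)WW^*}\big\langle\Pi(\mathcal B)\big\rangle\dd W\dd H\dd T\dd Y .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: Schur decomposition.} Apply \eqref{schur} to the density $(\lambda/\pi)^{N^2}e^{-\lambda\|X-A\|^2}$. Fix the first $n$ eigenvalues to be $\hat z_1,\dots,\hat z_n$, and write the triangular factor as $\left[\begin{smallmatrix}S&B\\0&S'\end{smallmatrix}\right]$. If $\zeta'$ is the diagonal of $S'$, then
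\[
|\Delta(\zeta)|^2=|\Delta(Z)|^2|\Delta(\zeta')|^2\prod_{i=1}^n|\det(\hat z_i-S')|^2 .
\]
Replace $\Omega$ by $\Omega\diag(\I_n,\Omega')$ and $B$ by $B\Omega'$, and average over a Haar unitary $\Omega'$ of size $N-n$. By \eqref{schur} in that size, $X'=\Omega'S'\Omega'^*$ becomes an unconstrained complex matrix. With $\Omega=[U,U_\perp]$,
\[
\|X-A\|^2=\|AU-US\|^2+\|B-U^*AU_\perp\|^2+\|X'-A'\|^2,\qquad A'=U_\perp^*AU_\perp .
\]
Integrate out $B$ and use $N!\,s_N/((N-n)!\,s_{N-n})=\pi^{-n}\omega$. The result is
\begin{equation}\label{step1}
\widehat R_N(Z)=\frac{\omega|\Delta(Z)|^2}{\pi^n}\Big(\frac\lambda\pi\Big)^{Nn}\int e^{-\lambda\|AU-US\|^2}\,\mathbb E\prod_{i=1}^n|\det(\hat z_i-X')|^2\dd\Omega\dd T,
\end{equation}
where $X'=A'+\lambda^{-1/2}G'$ and $G'$ is a standard complex Ginibre matrix of size $N-n$.

{\bf Step 2: Duality.} We claim that
\begin{equation}\label{duality}
\mathbb E\prod_{i=1}^n|\det(\hat z_i-X')|^2=\Big(\frac\lambda\pi\Big)^{n^2}\int e^{-\lambda\|Y\|^2}\det\mathcal M(A')\dd Y,
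\end{equation}
where $\mathcal M(A')=E\otimes\I-\diag(\I_n\otimes A',\I_n\otimes A'^*)$. Write the determinants on both sides as Gaussian integrals over anticommuting vectors $\psi_i,\bar\psi_i,\varphi_i,\bar\varphi_i$, $1\le i\le n$. The parts of the exponents that do not involve $G'$ or $Y$ agree. The other parts are, respectively,
\[
-\lambda^{-1/2}\sum_i\big(\bar\psi_iG'\psi_i+\bar\varphi_iG'^*\varphi_i\big)
\qquad\text{and}\qquad
\sum_{i,j}\big(Y_{ji}\,\bar\varphi_j\psi_i-\overline{Y_{ji}}\,\bar\psi_i\varphi_j\big).
\]
The exponential of either one has Gaussian average $\exp\{-\lambda^{-1}\sum_{i,j}(\bar\psi_i\varphi_j)(\bar\varphi_j\psi_i)\}$. This proves \eqref{duality}.

To remove $U_\perp$, define a polynomial in the entries of an $N\times n$ matrix $V$ and their conjugates by
\[
\mathcal P(V)=\det\begin{bmatrix}\mathcal M(A)&-\I_{2n}\otimes V\\ \I_{2n}\otimes V^*&0\end{bmatrix}.
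\]
In the basis given by $\I_{2n}\otimes\Omega$ one reads off $\mathcal P(\sqrt\lambda\,U)=\lambda^{2n^2}\det\mathcal M(A')$. On the other hand, up to a permutation of the basis, $\mathcal M(A)$ is the direct sum of the blocks $E-\beta_k$ and $r_0$ copies of $E$. Let $v_1,\dots,v_m$ be the first $m$ rows of $V$, and let $W^*$ consist of the last $r_0$ rows. The Schur complement of the blocks $E-\beta_k$ gives
\begin{equation}\label{border}
\mathcal P(V)=\Pi(\mathcal B)\prod_k\det(E-\beta_k).
\end{equation}

{\bf Step 3: Integration over the Schur vectors.} For fixed $T$ and $Y$ put
\[
f(V)=\pi^{-Nn}e^{-\|AV-VS\|^2+n\lambda-\|V\|^2}\mathcal P(V),\qquad
g(\Sigma)=\omega(\det\Sigma)^{N-n}\int f(U\Sigma^{1/2})\dd U
\]
for $\Sigma>0$, and $g=0$ on other Hermitian matrices. The factor $e^{n\lambda-\|V\|^2}$ equals one at $V=\sqrt\lambda\,U$. Thus \eqref{step1} and \eqref{duality} say that
\begin{equation}\label{step3}
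\widehat R_N(Z)=\frac{|\Delta(Z)|^2}{\pi^{n(n+1)}}\int e^{-\lambda\|Y\|^2}g(\lambda\I_n)\dd T\dd Y .
\end{equation}
By \eqref{polar}, $g$ is integrable, with Fourier transform $\hat g(H)=\int f(V)e^{-\ii\Tr HV^*V}\dd V$. The $k$-th row of $AV-VS$ is $v_k(b_k-S)$, so \eqref{border} yields
\[
\hat g(H)=\frac{e^{n\lambda}}{\pi^{nr_0}}\prod_k\big(\det(E-\beta_k)\det C_k\big)\int e^{-\Tr(SS^*+1+\ii H)WW^*}\langle\Pi(\mathcal B)\rangle\dd W .
\]
All singular values of $C_k$ are at most one. Hence, for fixed $N,T,Y$, the last integral is bounded in $H$ by Wick's formula, and $\det C_k=O(\|H\|^{-1})$. So $\hat g$ is integrable once $m>n^2$. Since $g$ is continuous at $\lambda\I_n$,
\[
g(\lambda\I_n)=\gamma_n^{-2}\int e^{\ii\lambda\Tr H}\hat g(H)\dd H .
\]
Finally,
\begin{align}
\det(E-\beta_k)&=|\det(b_k-Z)|^2\det\big(1+(b_k-Z)^{-1}Y^*(\bar b_k-Z^*)^{-1}Y\big),\label{detE}\\
\det C_k^{-1}&=|\det(b_k-S)|^2\det\big(1+L_k(1+\ii H)L_k^*\big).\notag
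\end{align}
The first factors on the right are equal, because $S$ is triangular with diagonal $Z$. They cancel, and \eqref{step3} becomes \eqref{exactformula}.
\end{proof}

\subsection{Localization reduction}

\begin{lemma}\label{tails}
For every $p>0$ there is a constant $C(p)$ such that, for all $N\ge N_0(p)$ and all $T,Y,H$,
\[
|D_N(Z;Y^*,Y)|\le Ce^{-\|Y\|^2},\qquad |D_N(S;1+\ii H,1)|^{-1}\le C(p)\,(1+\|T\|+\|H\|)^{-p}.
\]
\end{lemma}

\begin{proof}
Let $d_{ki}=|b_k-\hat z_i|^{-2}=|b_k|^{-2}+2\Re(\hat z_i\bar b_k)|b_k|^{-4}+O(\eps^4)$. By \eqref{sizes} and \eqref{moments},
\begin{equation}\label{dsum}
c\eps^2\le d_{ki}\le C\eps^2,\qquad\sum_kd_{ki}=\lambda+O(1).
\end{equation}

{\bf (1) The numerator.} Hadamard's inequality for the columns of $E-\beta_k$, together with \eqref{detE}, gives
\[
\log|D_N(Z;Y^*,Y)|\le\frac12\sum_{i=1}^n\big(u_i(\|Ye_i\|^2)+u_i(\|Y^*e_i\|^2)\big),\qquad
u_i(s)=\sum_k\log(1+sd_{ki})-\lambda s,
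\]
where the $e_i$ are the coordinate vectors. For $x\ge0$ we have $\log(1+x)\le x-\frac{x^2}{2(1+x)}$. So \eqref{dsum} implies
\[
u_i(s)\le Cs-\frac{cs^2}{1+\eps^2s}\qquad(s\ge0).
\]
For small $\eps$ the right side is at most $-s$ outside a fixed bounded interval. Thus $u_i(s)\le C-s$ with a larger $C$, which proves the first bound.

{\bf (2) The denominator.} Put $\Sigma_k=(b_k-S)(b_k-S)^*+1$. Then
\[
\det\big(1+L_k(1+\ii H)L_k^*\big)=\det(1+L_kL_k^*)\,\det\big(1+\ii\Sigma_k^{-1/2}H\Sigma_k^{-1/2}\big).
\]
The matrix $\Sigma_k^{-1/2}H\Sigma_k^{-1/2}$ is Hermitian and $\|\Sigma_k\|\le C\eps^{-2}(1+\|T\|)^2$. So the second factor has squared modulus at least
\[
1+\|\Sigma_k^{-1/2}H\Sigma_k^{-1/2}\|^2\ge1+c\eps^4x^2,\qquad x:=\|H\|/(1+\|T\|)^2 .
\]
For the first factor, let $L_k'$ be the strictly upper triangular part of $L_k$ and $y:=\eps^{-2}\min_k\|L_k'\|$. Since $\sum_id_{ki}\le1$,
\[
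\det(1+L_kL_k^*)\ge1+\|L_k\|^2=1+\sum_id_{ki}+\|L_k'\|^2\ge\Big(1+\sum_id_{ki}\Big)\Big(1+\frac{\eps^4y^2}2\Big).
\]
By \eqref{dsum}, $\prod_k(1+\sum_id_{ki})=e^{n\lambda+O(1)}$. As $(1+s/m)^m$ increases with $m$ for $s\geq 0$, we get, for any fixed $\ell$ and large $N$,
\begin{equation}\label{lower}
|D_N(S;1+\ii H,1)|\ge c\Big(1+\frac{cx^2}m\Big)^{m/2}\Big(1+\frac{cy^2}m\Big)^m\ge c(\ell)\,(1+x+y)^\ell .
\end{equation}
It remains to bound $T$ in terms of $y$. With $B_k=b_k-Z$ we have $L_k=B_k^{-1}(1+B_kL_k')$, and $B_kL_k'$ is nilpotent. Therefore
\[
T=B_k-L_k^{-1}=-\sum_{j=1}^{n-1}(-B_kL_k')^jB_k .
\]
At an index $k$ that minimizes $\|L_k'\|$, this gives $\|T\|\le C\sum_{j=1}^{n-1}\eps^{j-1}y^j\le C(1+y)^n$. Hence $1+\|T\|+\|H\|\le C(1+x+y)^{2n+1}$, and we take $\ell=(2n+1)p$ in \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Since $T$ is strictly upper triangular, $L_k=\sum_{j<n}\big((b_k-Z)^{-1}T\big)^j(b_k-Z)^{-1}=O_*(\eps)$. Iterating the identity $L_k=b_k^{-1}(1+SL_k)$ we obtain, for all $T$,
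\begin{equation}\label{Lexp}
L_k=\frac1{b_k}+\frac S{b_k^2}+\frac{S^2}{b_k^3}+O_*(\eps^4).
\end{equation}
By \eqref{sizes}, a sum over $k$ of terms $O_*(\eps^5)$ is $O_*(\eps)$.

\subsection{Taylor expansion of $D_N$}

\begin{lemma}\label{Dexp}
There is $\delta>0$ such that, in the region $\Lambda\le\eps^{-\delta}$,
\[
D_N(S;\Gamma,\Gamma')=e^{\phi(S;\Gamma,\Gamma')}\big(1+O_*(\eps)\big)
\]
for both sets of arguments $(Z;Y^*,Y)$ and $(S;1+\ii H,1)$.
\end{lemma}

\begin{proof}
In both cases $\Gamma$ and $\Gamma'$ are $O_*(1)$. By \eqref{Lexp},
\[
L_k\Gamma L_k^*=\frac\Gamma{|b_k|^2}+\frac{\bar b_kS\Gamma+b_k\Gamma S^*+S\Gamma S^*}{|b_k|^4}+\frac{\bar b_k^2S^2\Gamma+b_k^2\Gamma S^{*2}}{|b_k|^6}+O_*(\eps^5).
\]
Put $Q_k=L_k\Gamma L_k^*\Gamma'=O_*(\eps^2)$. Then \eqref{moments} gives
\[
\sum_kQ_k=\big((\lambda+\hat\tau)\Gamma+\bar\chi S^2\Gamma+S\Gamma S^*+\chi\Gamma S^{*2}\big)\Gamma'+O_*(\eps),\qquad
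\sum_kQ_k^2=(\Gamma\Gamma')^2+O_*(\eps).
\]
If $\delta$ is small, then $\|Q_k\|\le\frac12$ in our region, and $\det(1+Q_k)=\exp\{\Tr Q_k-\frac12\Tr Q_k^2+O_*(\eps^6)\}$. Multiplying over $k$ gives $D_N=e^{\phi+O_*(\eps)}$. After decreasing $\delta$, the error in the exponent has modulus at most one, and the lemma follows.
\end{proof}

\subsection{Taylor expansion of $\langle\Pi(\mathcal B)\rangle$}

\begin{lemma}\label{Piexp}
For all $T,Y,H,W$ we have $\langle\Pi(\mathcal B)\rangle=\Pi(\mathcal K)+O_*(\eps)$.
\end{lemma}

\begin{proof}
We first compute $\langle\mathcal B\rangle$. Write $C_k=L_k^*(1+Q_k)^{-1}L_k$ with $Q_k=L_k(1+\ii H)L_k^*=O_*(\eps^2)$. The Hermitian part of $Q_k$ is nonnegative, so $(1+Q_k)^{-1}$ is bounded, and hence equals $1+O_*(\eps^2)$. By \eqref{Lexp},
\[
C_k=\frac1{|b_k|^2}\Big(1+\frac S{b_k}+\frac{S^*}{\bar b_k}\Big)+O_*(\eps^4).
\]
The resolvent identity and \eqref{Einv} give $(E-\beta_k)^{-1}=-\beta_k^{-1}-\beta_k^{-1}E\beta_k^{-1}+O_*(\eps^3)$. Therefore
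\[
\langle\mathcal B\rangle=-\sum_k\frac1{|b_k|^2}\bigg[\beta_k^{-1}\otimes\I_n+\beta_k^{-1}E\beta_k^{-1}\otimes\I_n+\beta_k^{-1}\otimes\Big(\frac S{b_k}+\frac{S^*}{\bar b_k}\Big)\bigg]+O_*(\eps).
\]
By \eqref{moments} the first term in the bracket contributes $O(\eps)$, and the other two give
\[
\langle\mathcal B\rangle=-\begin{bmatrix}\bar\chi Z&-Y^*\\Y&\chi Z^*\end{bmatrix}\otimes\I_n-\begin{bmatrix}\I_n\otimes(\bar\chi S+S^*)&0\\0&\I_n\otimes(S+\chi S^*)\end{bmatrix}+O_*(\eps)=\mathcal K+O_*(\eps).
\]

Now $\Pi(\mathcal B)$ is a polynomial of degree at most $2n^2$ in the entries of $\mathcal B$, with coefficients $O_*(1)$. By \eqref{Einv}, each entry has the form $\sum_k\theta_k(v_k^*v_k)_{ab}$ with $\theta_k=O(\eps)$. Wick's formula for a product of $d$ entries is a sum over the permutations $\sigma$ of $\{1,\dots,d\}$:
\[
\Big\langle\prod_{j=1}^d\sum_k\theta_{jk}(v_k^*v_k)_{a(j)b(j)}\Big\rangle
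=\sum_\sigma\ \prod_{\text{cycles }\kappa\text{ of }\sigma}\ \sum_k\prod_{j\in\kappa}\theta_{jk}(C_k)_{a(j)b(\sigma(j))}.
\]
A cycle of length one gives an entry of $\langle\mathcal B\rangle$, which is $O_*(1)$. A cycle of length $\ell\ge2$ gives $O_*(\eps^{3\ell-4})=O_*(\eps^2)$. Thus $\langle\Pi(\mathcal B)\rangle=\Pi(\langle\mathcal B\rangle)+O_*(\eps^2)=\Pi(\mathcal K)+O_*(\eps)$.
\end{proof}

\subsection{Matrix integrals and final proof}

Let $\mathcal J_N$ be the integrand in \eqref{exactformula}, and put
\[
\Psi=\phi(Z;Y^*,Y)-\phi(S;1+\ii H,1)-\Tr(SS^*+1+\ii H)WW^* .
\]
By \eqref{phi}, $\Re\phi(Z;Y^*,Y)\le C\|Y\|^2-\|Y\|^4/(2n)$ and
\begin{equation}\label{phiH}
\phi(S;1+\ii H,1)=\Tr\big[(1+\ii H)(\hat\tau+q(S))\big]-\tfrac12\Tr(1+\ii H)^2 .
\end{equation}
Since $q(S)$ is Hermitian and $\Tr q(S)=\Tr q(Z)+\|T\|^2$, the real part of \eqref{phiH} is $\|T\|^2+\frac12\|H\|^2+O(1)$. Hence $|e^\Psi|\le Ce^{-c\Lambda^2}$.

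On the region $\Lambda\le\eps^{-\delta}$, Lemmas \ref{Dexp} and \ref{Piexp} give
\[
|\mathcal J_N-\Pi(\mathcal K)e^\Psi|\le C\eps\Lambda^Ce^{-c\Lambda^2}.
\]
By Lemmas \ref{tails} and \ref{Piexp} and the factor $e^{-\|W\|^2}$, we have $\mathcal J_N=O(\Lambda^{-p})$ everywhere, for any fixed $p$. The same holds for $\Pi(\mathcal K)e^\Psi$. If $p$ is large enough, both integrals over $\Lambda>\eps^{-\delta}$ are therefore $O(\eps)$. We conclude that
\begin{equation}\label{almost}
\widehat R_N(Z)=\frac{|\Delta(Z)|^2}{\gamma_n^2\pi^{n(n+1+r_0)}}\int\Pi(\mathcal K)e^\Psi\dd H\dd W\dd T\dd Y+O(\eps).
\end{equation}
The factor $\Pi(\mathcal K)$ does not depend on $H$. With $M=\hat\tau+q(S)+WW^*$, the $H$-integral is the Gaussian integral
\[
\int e^{\frac12\Tr(1+\ii H)^2-\Tr(1+\ii H)M}\dd H=e^{-\frac12\Tr M^2}\int e^{\frac12\Tr(1-M+\ii H)^2}\dd H=\gamma_ne^{-\frac12\Tr M^2}.
\]
So \eqref{almost} reads $\widehat R_N(Z)=\rho_n(Z)+O(N^{-1/4})$. All bounds were uniform for $Z$ in a compact set, and Theorem \ref{main} is proved. \qed

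\appendix
\section{Comparison with the formula of Liu and Zhang}\label{app}

Abbreviate
\[
\Xi=Z+\chi Z^*,\qquad D=\bar\chi Z^2+2ZZ^*+\chi Z^{*2},\qquad J=ZT+\tfrac12TZ+T^2=ST+\tfrac12TZ .
\]
The limit in \cite[Theorem 1.2]{LZ} is
\begin{equation}\label{LZform}
\frac{|\Delta(Z)|^2e^{F_0}}{(2\pi)^{n/2}\pi^{n(n+r_0)+n(n+1)/2}}\int(\det E)^{r_0-n}\det(h)\,e^F\dd W\dd T\dd Y,
\end{equation}
where
\begin{align*}
F_0&=\Tr\big(-\tfrac12D^2+\bar\chi Z^3Z^*+\tfrac32(ZZ^*)^2+\chi ZZ^{*3}\big)-\tfrac n2\hat\tau^2-\hat\tau\Tr q(Z),\\
F&=-\hat\tau\Tr WW^*-\Tr K_2\big(\tfrac12K_2+K_1\big)+\Tr K_3+\phi(Z;Y^*,Y),\\
K_1&=\bar\chi T^2+\chi T^{*2}+T^*T+\Xi^*T+T^*\Xi+\tfrac12(T\Xi^*+\Xi T^*)+D,\\
K_2&=TT^*+WW^*+\tfrac12(T\Xi^*+\Xi T^*),\\
K_3&=-\tfrac14TDT^*+(1-|\chi|^2)JJ^*-\hat\tau TT^*,
\end{align*}
and
\begin{gather*}
h=\begin{bmatrix}Y^*Y\otimes\I_n+F_{11}&F_{12}+(ZY^*+\chi Y^*Z^*)\otimes\I_n\\
-F_{12}^*-(Z^*Y+\bar\chi YZ)\otimes\I_n&YY^*\otimes\I_n+F_{11}^*\end{bmatrix},\\
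F_{11}=\I_n\otimes WW^*-\bar\chi Z^2\otimes\I_n-Z\otimes(\bar\chi S+S^*),\qquad F_{12}=Y^*\otimes(S+\chi S^*).
\end{gather*}
In the definition of $K_2$ in \cite[Section 1.2]{LZ}, the term $T\Xi^*$ is printed with $\bar\chi$ in place of $\chi$. This is a misprint: the matrix obtained in \cite[Section 3.3]{LZ} rescales to the Hermitian one above.

\begin{proposition}\label{same}
The expression \eqref{LZform} equals $\rho_n(Z)$.
\end{proposition}

\begin{proof}
The numerical constants agree. Block multiplication shows that $h=(E\otimes\I_n)\mathcal K+\I_{2n}\otimes WW^*$. For almost every $Y$ the matrix $E$ is invertible, and a Schur complement in \eqref{Pi} gives
\[
\Pi(\mathcal K)=(\det E)^{r_0}\det\big(\mathcal K+E^{-1}\otimes WW^*\big)=(\det E)^{r_0-n}\det h .
\]

It remains to compare the exponents. From $D=q(Z)+ZZ^*$ and $S=Z+T$ we get
\[
F_0=-\tfrac12\Tr(\hat\tau+q(Z))^2,\qquad K_1+K_2=q(S)+WW^*+SS^* .
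\]
Write $-\Tr K_2(\frac12K_2+K_1)=\frac12\Tr K_1^2-\frac12\Tr(K_1+K_2)^2$, and recall that $\Tr q(S)=\Tr q(Z)+\|T\|^2$. The terms of $F_0+F$ containing $\hat\tau$, $W$ or $Y$ then agree with those in \eqref{rho}. What is left to prove is
\begin{equation}\label{identity}
\tfrac12\Tr K_1^2-\tfrac12\Tr q(Z)^2-\tfrac14\Tr TDT^*+(1-|\chi|^2)\|J\|^2=\Tr q(S)SS^*+\tfrac12\|S^*S\|^2 .
\end{equation}
Both sides are real, so it suffices to compare the coefficients of $\bar\chi^2$, $|\chi|^2$, $\bar\chi$ and $1$. We use
\[
K_1=\bar\chi(Z^2+J)+\chi(Z^2+J)^*+S^*S+\Theta,\qquad\Theta=ZZ^*+\tfrac12(TZ^*+ZT^*),
\]
and the fact that strictly triangular matrices have trace zero.

The quadratic coefficients vanish on the right. On the left they are $\frac12\Tr(Z^2+J)^2-\frac12\Tr Z^4=0$ and $\|Z^2+J\|^2-\|Z^2\|^2-\|J\|^2=0$.

Up to a strictly upper triangular matrix, $S^*S+\Theta$ equals $2ZZ^*+T^*S+\frac12ZT^*$. So the coefficient of $\bar\chi$ on the left is
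\[
\Tr(Z^2+J)(S^*S+\Theta)-\Tr Z^3Z^*-\tfrac14\Tr TZ^2T^*=\Tr Z^3Z^*+\Tr T^*\big[SJ+\tfrac12JZ+\tfrac34TZ^2\big].
\]
The bracket is $S^2T+STZ+TZ^2=S^3-Z^3$. The coefficient is thus $\Tr S^3S^*$, as on the right.

For the constant term put $w=\Re\Tr ST(TZ)^*$. Then
\[
\Tr S^*S\Theta=\|Z^2\|^2+\|TZ\|^2+w,\qquad\tfrac12\Tr\Theta^2=\tfrac12\|Z^2\|^2+\tfrac14\|TZ\|^2,
\]
and $\|J\|^2=\|ST\|^2+w+\frac14\|TZ\|^2$. The constant term on the left is therefore
\[
\tfrac12\Tr(S^*S+\Theta)^2-\tfrac12\|Z^2\|^2-\tfrac12\|TZ\|^2+\|J\|^2=\tfrac12\|S^*S\|^2+\|Z^2\|^2+\|ST+TZ\|^2 .
\]
Since $S^2=Z^2+ST+TZ$, this is $\frac12\|S^*S\|^2+\|S^2\|^2$, the constant term on the right. This proves \eqref{identity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGN} Z. Burda, J. Grela, M. A. Nowak, W. Tarnowski and P. Warcho\l, Unveiling the significance of eigenvectors in diffusing non-Hermitian matrices by identifying the underlying Burgers dynamics, \emph{Nuclear Phys. B} 897 (2015), 421--447.

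\bibitem{CCEJ} A. Campbell, G. Cipolloni, L. Erd\H{o}s and H. C. Ji, On the spectral edge of non-Hermitian random matrices, \emph{Ann. Probab.} 53 (2025), 2256--2308.

\bibitem{CEJ} G. Cipolloni, L. Erd\H{o}s and H. C. Ji, Non-Hermitian spectral universality at critical points, \emph{Probab. Theory Related Fields} (2025), doi:10.1007/s00440-025-01384-7; arXiv:2409.17030.

\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are real?, \emph{J. Amer. Math. Soc.} 7 (1994), 247--267.

\bibitem{EJ} L. Erd\H{o}s and H. C. Ji, Density of Brown measure of free circular Brownian motion, arXiv:2307.08626.

\bibitem{Fo} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{Fy} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058.

\bibitem{Gi} J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices, \emph{J. Math. Phys.} 6 (1965), 440--449.

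\bibitem{Gr} J. Grela, Diffusion method in random matrix theory, \emph{J. Phys. A} 49 (2016), 015201.

\bibitem{HP} S. Hikami and R. Pnini, Density of state in a complex random matrix theory with external source, \emph{J. Phys. A} 31 (1998), L587.

\bibitem{LZ1} D.-Z. Liu and L. Zhang, Phase transition of eigenvalues in deformed Ginibre ensembles, arXiv:2204.13171.

\bibitem{LZ} D.-Z. Liu and L. Zhang, Critical edge statistics for deformed GinUEs, arXiv:2311.13227.

\bibitem{LZ3} D.-Z. Liu and L. Zhang, Repeated erfc statistics for deformed GinUEs, arXiv:2402.14362.

\bibitem{MO} A. Maltsev and M. Osman, Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries, arXiv:2310.11429.

\bibitem{Os} M. Osman, Bulk universality for real matrices with independent and identically distributed entries, arXiv:2402.04071.

\bibitem{Zh} L. Zhang, Bulk universality for deformed GinUEs, arXiv:2403.16120.

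\end{thebibliography}

\end{document}
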